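\documentclass[conference]{IEEEtran}
\usepackage{amsfonts}
\usepackage{amsmath, amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HB}{\mathcal{H}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A Layered Construction of Graphs of Bounded Shannon Capacity that Nearly Square the Capacity of Another Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much a channel of bounded zero-error capacity can raise the capacity of a second channel. For every $\delta>0$, we construct graphs $G$ and $H$ such that the Shannon capacity $\Theta(G)$ is at most a constant depending only on $\delta$, the capacity $\Theta(H)$ is arbitrarily large, and $\Theta(G\boxtimes H)\geq\Theta(H)^{2-\delta}$. The construction has an inner layer of lines in a finite plane and an outer layer of algebraic geometry codes. The resulting $n$-vertex graphs have a bounded fractional Haemers bound in one prescribed prime characteristic, while the bound is at least $n^{1/2-\delta}$ in every other characteristic. The same exponent carries over to linear index coding on graphs of constant broadcast rate.
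\end{abstract}

\section{Introduction}
How zero-error capacity behaves when two channels are combined has been studied since Shannon introduced the capacity $\Theta(G)$ of a graph \cite{Shannon}. Haemers \cite{Haemers} answered a question of Lov\'asz \cite{Lovasz} by showing that $\Theta$ is not multiplicative under the strong product. Alon \cite{Alon} showed that it is not additive under disjoint union, and that the capacity of the combination can be superpolynomial in the two individual capacities. In these superpolynomial examples, both individual capacities tend to infinity. The amount by which one graph can activate another is studied for several graph parameters in \cite{Acin}.

Much less is known when one of the capacities has to stay bounded. The graphs of Haviv \cite{Haviv} have Lov\'asz number at most $16$, and their complements have minrank at most about $n^{0.85}$. This gives $\Theta(G)\leq16$ and $\Theta(G\boxtimes H)\geq\Theta(H)^{1.17}$. Alon's method, which uses rank bounds in two different characteristics, meets an obstacle in this regime. A graph of bounded minrank over a fixed finite field is covered by boundedly many cliques, so it can multiply another capacity only by a constant. One may try instead the fractional Haemers bound of Blasiak \cite{Blasiak} and Bukh and Cox \cite{BukhCox}. The ratio between its values in two characteristics is unbounded \cite{BukhCox}, but in that construction both values again grow.

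In this paper, we show that the fractional Haemers bound of an $n$-vertex graph can be constant in any one prime characteristic and at least $n^{1/2-\delta}$ in all other characteristics, including zero. We deduce that a graph of bounded capacity can raise the capacity of another graph to the power $2-\delta$. In terms of bits, a channel that carries $O(1)$ bits on its own can nearly double an arbitrarily large zero-error capacity.

The construction also applies to index coding \cite{BarYossef}. Polynomial gaps between linear and nonlinear index codes are given in \cite{LubetzkyStav} for scalar codes and in \cite{BKLlex} for vector codes, on instances whose broadcast rate grows with $n$. In \cite{BKLlp}, graphs of constant broadcast rate are shown to have polynomial fractional clique cover number. We obtain the exponent $1/2-\delta$ at constant broadcast rate, against vector linear codes over all finite fields at once.

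Several known ideas enter the proof. Bounding a graph and its complement over different fields is due to Alon \cite{Alon}, and was brought to index coding in \cite{LubetzkyStav}. Our bound in characteristic $p$ is an interference alignment scheme in the sense of \cite{Maleki}. It uses the multiplication property of algebraic geometry codes, familiar from \cite{Chudnovsky} and \cite{ChenCramer}. Our bound in the other characteristics uses the counting argument behind the Johnson bound \cite{Johnson}. It also expands Kronecker products of matrices that are sparse plus low rank, as is done in matrix rigidity \cite{Alman}.

Section II defines the channel model and the rank bound. Section III collects the facts we need about rank bounds and codes. Section IV gives the construction and proves the main theorem. Section V compares joint and separate zero-error coding, and Section VI treats index coding. Section VII lists what remains open.

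\section{System Model}
A channel is described by a finite simple graph $G$. The vertices are the input letters, and two letters are adjacent if the receiver can confuse them. We write $\alpha(G)$ for the independence number and $\overline{G}$ for the complement.

Using two channels in parallel gives the strong product $G\boxtimes H$. Two distinct pairs of letters are adjacent in it if they are equal or adjacent in each coordinate. Letting the sender pick one of the two channels at each use gives the disjoint union $G+H$. The Shannon capacity is
\begin{equation}
\Theta(G)\triangleq\lim_{N\to\infty}\alpha(G^{\boxtimes N})^{1/N}=\sup_N\alpha(G^{\boxtimes N})^{1/N}.
\end{equation}
If $G$ has $n$ vertices, the pairs $(x,x)$ form an independent set in $G\boxtimes\overline{G}$. Hence
\begin{equation}\label{eq:diagonal}
\Theta(G\boxtimes\overline{G})\geq\alpha(G\boxtimes\overline{G})\geq n.
\end{equation}

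Let $\F$ be a field, and let $B=(B_{xy})$ be a matrix over $\F$ made of $d\times d$ blocks indexed by pairs of vertices. We say that $B$ \emph{fits} $G$ if every $B_{xx}$ is invertible and $B_{xy}=0$ whenever $x$ and $y$ are distinct and nonadjacent. The fractional Haemers bound is
\begin{equation}
\HB_{\F}(G)\triangleq\inf\left\{\frac{\rank B}{d}: d\geq1,\ B\textrm{ fits }G\right\}.
\end{equation}
It does not increase when we pass to an induced subgraph.

\section{Rank and Coding Preliminaries}
We begin with the basic properties of the rank bound.

\begin{lem}[\cite{Blasiak}, \cite{BukhCox}]\label{lem:haemers}
For every field $\F$ and all graphs $G$ and $H$,
\begin{displaymath}
\Theta(G)\leq\HB_{\F}(G),\qquad \HB_{\F}(G\boxtimes H)=\HB_{\F}(G)\HB_{\F}(H).
\end{displaymath}
\end{lem}

Together with (\ref{eq:diagonal}), this shows that every $n$-vertex graph satisfies
\begin{equation}\label{eq:product}
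\HB_{\F}(G)\,\HB_{\F}(\overline{G})\geq n.
\end{equation}
Next, let $G_1,\ldots,G_r$ have a common vertex set, and let $G$ consist of the edges that belong to all of them. Then $G$ is the subgraph induced on the diagonal of $G_1\boxtimes\cdots\boxtimes G_r$, so
\begin{equation}\label{eq:intersection}
\HB_{\F}(G)\leq\prod_{j=1}^r\HB_{\F}(G_j).
\end{equation}
Finally, $\HB_{\F'}(G)\leq\HB_{\F}(G)$ for every extension $\F'$ of $\F$. Equality holds if the extension has finite degree $m$. Indeed, replacing each entry in $\F'$ by its $m\times m$ multiplication matrix over $\F$ multiplies both the rank and the block size by $m$.

Our codes come from the following curves.

\begin{lem}[\cite{GS}]\label{lem:GS}
Let $\ell$ be a prime power and let $q=\ell^2$. For every $i\geq1$, there is a smooth, projective, absolutely irreducible curve over $\F_q$ with genus at most $\ell^i$ and at least $(\ell-1)\ell^i$ rational points.
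\end{lem}

For vectors $u,v\in\F_q^T$, we write $u\cdot v$ for the standard bilinear form and $u\star v$ for the coordinatewise product.

\begin{lem}\label{lem:codes}
Let $r\geq2$ and $i\geq1$, and let $\ell\geq10r^2$ be a prime power. Put $q=\ell^2$, $k=\ell^i$ and $T=8r^2k$. There are linear codes $U_j,D_j\subseteq\F_q^T$, for $j\in\{1,\ldots,r\}$, with the following properties.\\
a) $U_j$ has dimension $k$.\\
b) $u\star v\in D_j$ for all $u,v\in U_j$.\\
c) If $j\neq j'$, a nonzero word of $D_j$ and a nonzero word of $D_{j'}$ agree in at most $8k$ coordinates.
\end{lem}
\begin{IEEEproof}
The curve of Lemma \ref{lem:GS} has genus at most $k$ and at least $(10r^2-1)k\geq T+r+1$ rational points. Choose distinct rational points $Q_0,\ldots,Q_r,P_1,\ldots,P_T$, and consider the divisors
\begin{displaymath}
E_j=2kQ_j-Q_0.
\end{displaymath}
By the Riemann--Roch theorem, the space $\mathcal{L}(E_j)$ has dimension at least $(2k-1)+1-k=k$. Evaluation at $P_1,\ldots,P_T$ is injective on it, because $\deg E_j<T$. Let $U_j$ be the image of a $k$-dimensional subspace of $\mathcal{L}(E_j)$, and let $D_j$ be the image of $\mathcal{L}(2E_j)$. Then (a) and (b) hold.

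For (c), take nonzero functions $f\in\mathcal{L}(2E_j)$ and $f'\in\mathcal{L}(2E_{j'})$. If $f=f'$, this function has no pole and vanishes at $Q_0$, so it is zero, a contradiction. Thus $f-f'$ is nonzero. Its pole divisor has degree at most $8k$, so it has at most $8k$ zeros.
\end{IEEEproof}

\section{Layered Construction: Rank Bounds}
We now build a graph that has small rank in characteristic $p$ and whose complement has small rank in all other characteristics.

\begin{thm}\label{thm:main}
Let $p$ be a prime and let $\delta>0$. There is a constant $C=C(p,\delta)$ such that, for every sufficiently large $n$, some $n$-vertex graph $G$ has the following properties.\\
a) For every field $\F$ of characteristic $p$,
\begin{equation}
\HB_{\F}(G)\leq C.
\end{equation}
b) For every field $\F$ of any other characteristic,
\begin{equation}
\HB_{\F}(\overline{G})\leq n^{1/2+\delta},\qquad \HB_{\F}(G)\geq n^{1/2-\delta}.
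\end{equation}
\end{thm}
\begin{IEEEproof}
Each pair of vertices will receive a label in $\F_q^T$, and the pair will be nonadjacent when its label lies in one of $r$ cosets of linear codes. Each coset costs a constant factor in characteristic $p$. Having several cosets is what lowers the exponent for the complement to nearly $1/2$.

\textit{Choice of Parameters:} Fix an integer $r\geq\max(3,2/\delta)$. Let $\ell$ be the least power of $p$ with $\ell\geq10r^2$, and let $q=\ell^2$. Given a large $n$, take the largest $i\geq1$ for which $k=\ell^i$ and $T=8r^2k$ satisfy
\begin{equation}\label{eq:T}
q^{2rT}\leq n.
\end{equation}
By maximality, $n<q^{2r\ell T}$. Choose a prime $s$ with
\begin{equation}\label{eq:s}
n^{1/(2T)}\leq s\leq 2n^{1/(2T)}.
\end{equation}
Then $q^r\leq s\leq2q^{r\ell}$. Thus $r$, $q$ and $s$ are bounded in terms of $p$ and $\delta$, and only $k$ and $T$ grow with $n$.

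We construct a graph $G^*$ on the vertex set $(\F_s^2)^T$, which has $s^{2T}\geq n$ elements. The graph $G$ is any $n$-vertex induced subgraph of $G^*$. It is enough to prove the two upper bounds for $G^*$ and $\overline{G^*}$. They pass to induced subgraphs, and the lower bound then follows from (\ref{eq:product}).

\textit{Inner Layer:} Choose distinct lines $L_a$ through the origin of the plane $\F_s^2$, one for each nonzero $a\in\F_q$. Define $\sigma:\F_s^2\to\F_q$ by
\begin{equation}
\sigma(z)=\left\{\begin{array}{ll}a,& z\in L_a\setminus\{0\},\\ 0,&\textrm{otherwise.}\end{array}\right.
\end{equation}
The label of a pair of vertices $x,y$ is
\begin{displaymath}
c(x,y)=\big(\sigma(x_1-y_1),\ldots,\sigma(x_T-y_T)\big)\in\F_q^T.
\end{displaymath}
We have $c(x,y)=c(y,x)$ and $c(x,x)=0$.

\textit{Outer Layer:} Take the codes of Lemma \ref{lem:codes}. Let $V_j$ be a $k\times T$ generator matrix of $U_j$ in which some $k$ columns form the identity matrix. Let $e_j\in\{0,1\}^T$ be the indicator vector of these columns, so that
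\begin{equation}\label{eq:systematic}
V_j\diag(e_j)V_j^{\top}=I_k.
\end{equation}
Define the coset $Z_j=e_j+D_j^{\perp}$. Each entry of $V_j\diag(z)V_j^{\top}$ has the form $z\cdot(u\star v)$, where $u$ and $v$ are rows of $V_j$. Lemma \ref{lem:codes}(b) therefore gives
\begin{equation}\label{eq:align}
V_j\diag(e_j-c)V_j^{\top}=0\quad\textrm{for all }c\in Z_j.
\end{equation}
Comparing (\ref{eq:systematic}) with (\ref{eq:align}), we see that $0\notin Z_j$.

In the graph $G_j$, distinct vertices $x,y$ are nonadjacent exactly when $c(x,y)\in Z_j$. In $G^*$, they are nonadjacent exactly when
\begin{displaymath}
c(x,y)\in Z\triangleq Z_1\cup\cdots\cup Z_r.
\end{displaymath}
So $G^*$ consists of the edges common to $G_1,\ldots,G_r$.

\textit{Alignment in Characteristic $p$:} Fix $j$, and define a matrix $B$ over $\F_q$ with the $k\times k$ blocks
\begin{equation}
B_{xy}=V_j\diag\big(e_j-c(x,y)\big)V_j^{\top}.
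\end{equation}
By (\ref{eq:systematic}) and (\ref{eq:align}), $B$ fits $G_j$. If $v_t$ denotes column $t$ of $V_j$, then
\begin{displaymath}
B=\sum_{t=1}^T N_t\otimes v_tv_t^{\top},\qquad N_t(x,y)=e_{j,t}-\sigma(x_t-y_t).
\end{displaymath}
Row $x$ of $N_t$ depends only on $x_t$, so $\rank N_t\leq s^2$. Hence $\rank B\leq s^2T$, and $\HB_{\F_q}(G_j)\leq s^2T/k=8r^2s^2$. By (\ref{eq:intersection}),
\begin{equation}\label{eq:C}
\HB_{\F_q}(G^*)\leq(8r^2s^2)^r\leq\big(32r^2q^{2r\ell}\big)^r\triangleq C.
\end{equation}
By the discussion of extensions in Section III, this bound holds over $\F_p$, and hence over every field of characteristic $p$. This proves (a).

\textit{Isolation of Frequencies:} Let $\mathcal{B}$ be the set of vectors in $\F_q^T$ that have at least $2T/r=16rk$ zero coordinates. We claim that every $\xi\in\mathcal{B}$ has an index $j(\xi)$ such that
\begin{equation}\label{eq:isolated}
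\big(\xi+D_{j(\xi)}\big)\cap\mathcal{B}=\{\xi\}.
\end{equation}
Suppose not. Then for every $j$ there is a nonzero $\lambda_j\in D_j$ with $\xi+\lambda_j\in\mathcal{B}$. Let $S_j$ be the set of zero coordinates of $\xi+\lambda_j$. The words $\lambda_j$ and $\lambda_{j'}$ agree on $S_j\cap S_{j'}$, so Lemma \ref{lem:codes}(c) gives $|S_j\cap S_{j'}|\leq8k$ for $j\neq j'$. Therefore
\begin{displaymath}
T\geq\Big|\bigcup_j S_j\Big|\geq16r^2k-\binom{r}{2}8k>12r^2k.
\end{displaymath}
This contradicts $T=8r^2k$ and proves the claim.

\textit{Choice of Weights:} Let $\F$ have characteristic different from $p$. Finite extensions do not change $\HB_{\F}$, so we may assume that $\F$ contains a primitive $p$-th root of unity $\zeta$. Put $\psi(a)=\zeta^{\mathrm{Tr}(a)}$, where $\mathrm{Tr}$ is the trace from $\F_q$ to $\F_p$. Define $w:\F_q^T\to\F$ by
\begin{equation}
w(c)=\mathbf{1}[c=0]-\sum_{\xi\in\mathcal{B}}\frac{\mathbf{1}[c\in Z_{j(\xi)}]}{|Z_{j(\xi)}|}\,\psi(-\xi\cdot c).
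\end{equation}
The denominators are powers of $p$, so they are invertible in $\F$. The function $w$ is supported on $\{0\}\cup Z$, and $w(0)=1$ because $0\notin Z$.

Let $\eta,\xi\in\mathcal{B}$ be distinct. By (\ref{eq:isolated}), $\eta-\xi\notin D_{j(\xi)}$. The map $c\mapsto(\eta-\xi)\cdot c$ therefore takes each value of $\F_q$ equally often on $Z_{j(\xi)}$, and the sum of $\psi((\eta-\xi)\cdot c)$ over this coset is zero. Only the term $\xi=\eta$ remains, and we obtain
\begin{equation}\label{eq:fourier}
\sum_c w(c)\psi(\eta\cdot c)=1-1=0\quad\textrm{for all }\eta\in\mathcal{B}.
\end{equation}

For $b\in\F_q^T$, let $W(b)$ be the sum of $w(c)$ over all $c$ that agree with $b$ on $\supp b$. By orthogonality of characters,
\begin{displaymath}
W(b)=q^{-|\supp b|}\sum_{\eta}\psi(-\eta\cdot b)\sum_c w(c)\psi(\eta\cdot c),
\end{displaymath}
where $\eta$ ranges over the vectors with $\supp\eta\subseteq\supp b$. If $b\in\mathcal{B}$, all these vectors lie in $\mathcal{B}$. So (\ref{eq:fourier}) yields
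\begin{equation}\label{eq:marginal}
W(b)=0\quad\textrm{for all }b\in\mathcal{B}.
\end{equation}

\textit{A Matrix for the Complement:} For nonzero $a\in\F_q$, let $R_a$ be the $s^2\times s^2$ matrix over $\F$ with entries
\begin{displaymath}
R_a(z,z')=-\mathbf{1}[z-z'\in L_a].
\end{displaymath}
It has one constant block for each coset of $L_a$, so its rank is $s$. Let $R_0$ be the identity matrix $I$ of size $s^2$. Put $A_0=I$, and $A_a=I+R_a$ for $a\neq0$. For $a\neq0$, the entry $A_a(z,z')$ is nonzero only if $z-z'\in L_a\setminus\{0\}$. Thus, for every $a\in\F_q$,
\begin{equation}\label{eq:support}
A_a(z,z')\neq0\ \Longrightarrow\ \sigma(z-z')=a.
\end{equation}
Define a matrix indexed by the vertices of $G^*$ by
\begin{equation}\label{eq:M}
M=\sum_{c\in\F_q^T}w(c)\,A_{c_1}\otimes\cdots\otimes A_{c_T}.
\end{equation}
By (\ref{eq:support}), only the term $c=c(x,y)$ can contribute to $M_{xy}$. In particular, $M_{xx}=w(0)=1$.

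Suppose that $x\neq y$ and $M_{xy}\neq0$. The term $c=0$ of (\ref{eq:M}) is a diagonal matrix, so $c(x,y)\neq0$. Since $w(c(x,y))\neq0$, we must have $c(x,y)\in Z$, which means that $x$ and $y$ are adjacent in $\overline{G^*}$. Hence $M$ fits $\overline{G^*}$ with block size $1$.

\textit{Rank Analysis:} In (\ref{eq:M}), expand each factor $A_{c_t}=I+R_{c_t}$ with $c_t\neq0$. The product $R_{b_1}\otimes\cdots\otimes R_{b_T}$ arises once from each $c$ that agrees with $b$ on $\supp b$. Therefore
\begin{equation}
M=\sum_{b\in\F_q^T}W(b)\,R_{b_1}\otimes\cdots\otimes R_{b_T}.
\end{equation}
If $b$ has $m$ zero coordinates, its Kronecker product has rank $s^{2m}s^{T-m}=s^{T+m}$. By (\ref{eq:marginal}), only terms with $m<2T/r$ survive. There are at most $q^T$ of them, so
\begin{equation}\label{eq:rankM}
\rank M\leq q^T s^{(1+2/r)T}.
\end{equation}
By (\ref{eq:s}), $s^{(1+2/r)T}\leq4^Tn^{1/2+1/r}$. By (\ref{eq:T}), $(4q)^T\leq q^{2T}\leq n^{1/r}$. We conclude that
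\begin{displaymath}
\HB_{\F}(\overline{G^*})\leq\rank M\leq n^{1/2+2/r}\leq n^{1/2+\delta}.
\end{displaymath}
This proves (b).
\end{IEEEproof}

\begin{rem}
For fixed $p$ and small $\delta$, the least admissible $r$ gives $\log C=O(\delta^{-4}\log(1/\delta))$ in (\ref{eq:C}). The block size needed in characteristic $p$ is $k^r$, which is polylogarithmic in $n$.
\end{rem}

\begin{rem}\label{rem:limit}
No bound on $\rank M$ that holds for every choice of the lines $L_a$ can have an exponent below $1/2$. To see this, build a second matrix $M'$ from $q-1$ other lines. The entrywise product of $M$ and $M'$ is the identity matrix, so $\rank M\cdot\rank M'\geq s^{2T}$.
\end{rem}

\section{Comparing Joint and Separate Zero-Error Coding}
Codes designed separately for $G$ and $H$ achieve $\Theta(G)\Theta(H)$ on the product channel and $\Theta(G)+\Theta(H)$ on the union \cite{Shannon}. When $\Theta(G)$ is bounded, these exceed $\Theta(H)$ by a constant factor and by an additive constant, respectively. The next theorem shows that joint coding can replace both constants by $\Theta(H)^{1-\delta}$.

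\begin{thm}\label{thm:capacity}
For every $\delta\in(0,1)$, there is a constant $C$ with the following property. There are graphs $G$ and $H$, with $\Theta(G)\leq C$ and $\Theta(H)$ arbitrarily large, such that
\begin{eqnarray}
\Theta(G\boxtimes H)&\geq&\Theta(H)^{2-\delta},\label{eq:square}\\
\Theta(G+H)&\geq&\Theta(H)+\Theta(H)^{1-\delta}.\label{eq:union}
\end{eqnarray}
\end{thm}
\begin{IEEEproof}
Apply Theorem \ref{thm:main} with $p=2$ and with $\delta/4$ in place of $\delta$. Put $H=\overline{G}$ and $h=\Theta(H)$. Lemma \ref{lem:haemers} over $\F_2$ gives $\Theta(G)\leq C$, and over $\F_3$ it gives $h\leq n^{1/2+\delta/4}$. Since $\alpha(G)\leq C$, Ramsey's theorem shows that $h\geq\alpha(H)\to\infty$ as $n\to\infty$. By (\ref{eq:diagonal}),
\begin{displaymath}
\alpha(G\boxtimes H)\geq n\geq h^{4/(2+\delta)}\geq h^{2-\delta},
\end{displaymath}
which proves (\ref{eq:square}).

For (\ref{eq:union}), put $g=h^{1-\delta}$ and $\tau=g/(g+h)$. Then $n\geq gh$, and $\tau<1/2$ once $h>1$. Let $m=\lfloor\tau N\rfloor$. The graph $(G+H)^{\boxtimes N}$ contains, as an induced subgraph, the disjoint union of $\binom{N}{m}$ copies of
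\begin{displaymath}
G^{\boxtimes m}\boxtimes H^{\boxtimes(N-m)}\cong(G\boxtimes H)^{\boxtimes m}\boxtimes H^{\boxtimes(N-2m)}.
\end{displaymath}
Its independence number is therefore at least
\begin{displaymath}
\binom{N}{m}(gh)^m\,\alpha\big(H^{\boxtimes(N-2m)}\big).
\end{displaymath}
Taking $N$-th roots and letting $N\to\infty$, we get
\begin{displaymath}
\Theta(G+H)\geq\Big(\frac{g}{\tau}\Big)^{\tau}\Big(\frac{h}{1-\tau}\Big)^{1-\tau}=g+h.
\end{displaymath}
\end{IEEEproof}

\section{Extension to Index Coding}
In the index coding problem for a graph $G$, there is one message $X_x$ and one receiver for each vertex $x$. Receiver $x$ knows the messages of its neighbors, and it must recover $X_x$ from a common noiseless broadcast. Let $\beta_t(G)$ be the least number of broadcast bits that suffices for $t$-bit messages. The broadcast rate is $\beta(G)=\lim_{t\to\infty}\beta_t(G)/t$.

A vector linear code over a finite field $\F$ has messages in $\F^d$ and broadcasts $R$ linear combinations of their symbols. Its rate is $R/d$. The following correspondence is standard (see \cite{BarYossef} for $d=1$, and \cite{Blasiak}).

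\begin{lem}\label{lem:index}
For a finite field $\F$, the infimum of the rates of vector linear codes for $G$ over $\F$ equals $\HB_{\F}(G)$. Moreover, $\beta(G)\leq\HB_{\F}(G)$.
\end{lem}
\begin{IEEEproof}
Suppose that $B$ fits $G$. The sender can describe the vector $BX$ with $\rank B$ symbols. Receiver $x$ reads off $\sum_yB_{xy}X_y$, subtracts the terms of its neighbors, and inverts $B_{xx}$.

Conversely, in a linear code $X_x$ is determined by the broadcast and the messages of the neighbors of $x$. All of these are linear in $X$, so $X_x$ is a linear function of them. These relations form a matrix that fits $G$ and whose rows lie in the row space of the encoder. Its rank is at most $R$.

Finally, a $t$-bit message can be written as $\lceil t/(d\log_2|\F|)\rceil$ vectors in $\F^d$. Hence $\beta_t(G)\leq tR/d+O(1)$.
\end{IEEEproof}

\begin{thm}\label{thm:index}
For every $\delta>0$, there is a constant $C'$ such that, for all sufficiently large $n$, some $n$-vertex graph $G$ has $\beta(G)\leq C'$, while every vector linear index code for $G$, over any finite field and with any block length, has rate at least $n^{1/2-\delta}$.
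\end{thm}
\begin{IEEEproof}
We may assume that $\delta<1/2$. Apply Theorem \ref{thm:main} with $\delta/2$ in place of $\delta$. Let $G^{(2)}$ be the graph for $p=2$ on $\lfloor n/2\rfloor$ vertices, and let $G^{(3)}$ be the graph for $p=3$ on $\lceil n/2\rceil$ vertices. Put $G=G^{(2)}+G^{(3)}$. The sender can serve the two parts one after the other, so Lemma \ref{lem:index} gives
\begin{displaymath}
\beta(G)\leq C(2,\delta/2)+C(3,\delta/2)\triangleq C'.
\end{displaymath}
The characteristic of any field $\F$ differs from at least one of $2$ and $3$. The corresponding part is an induced subgraph of $G$, so for large $n$,
\begin{displaymath}
\HB_{\F}(G)\geq\lfloor n/2\rfloor^{1/2-\delta/2}\geq n^{1/2-\delta}.
\end{displaymath}
Lemma \ref{lem:index} turns this into the stated bound on linear codes.
\end{IEEEproof}

\section{Conclusions}
Theorem \ref{thm:main} gives graphs whose fractional Haemers bound is constant in one prime characteristic and at least $n^{1/2-\delta}$ in all others. Theorem \ref{thm:capacity} shows that a graph of bounded Shannon capacity can nearly square the capacity of another graph. Theorem \ref{thm:index} carries the exponent $1/2-\delta$ over to linear index coding at constant broadcast rate.

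We have not shown that these exponents are optimal. By Remark \ref{rem:limit}, improving them would take more than a sharper form of the estimate (\ref{eq:rankM}). We also do not settle Alon's question \cite{Alon} of whether $\Theta(G+H)$ is bounded by a function of $\Theta(G)$ and $\Theta(H)$, since only one of our two capacities stays bounded.

\end{document}
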